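\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\thick}{thick}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{C}_{\mathcal{P}}}
\newcommand{\CE}{\mathcal{C}_{\mathcal{E}}}
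\newcommand{\CPE}{\mathcal{C}_{\mathcal{P},\mathcal{E}}}
\newcommand{\pZ}{\perp_{\mathbb{Z}}}

\title[The correspondence for $n$-silting modules]{A short proof of the correspondence for $n$-silting and $n$-cosilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrbek, Hu and Zhu proved that zeroth cohomology embeds the equivalence classes of those $n$-tilting objects among $(n+1)$-term complexes which are projective $n$-presentations into the equivalence classes of $n$-silting modules. They gave two conditions under which this map is bijective, and a cosilting version. We give a short proof of these theorems, based on one elementary lemma applied both to modules and to complexes. The argument treats the silting and cosilting cases together and uses no results about silting complexes. We also show that the map is not surjective in general.
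\end{abstract}

\maketitle

\section*{Introduction}

Bazzoni \cite{Baz} characterized the $n$-tilting modules $T$ by the equality $T^{\perp}=\Pres^{n-1}(T)$. The silting modules of Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV} are defined by a similar equality for $n=1$, in which a projective presentation takes the place of a resolution. Mao \cite{Mao} combined the two notions into that of an $n$-silting module, and asked whether the presentation occurring in the definition is always a silting complex.

Hrbek, Hu and Zhu studied this question through the ring $\Lambda$ whose modules are the $(n+1)$-term complexes over a given ring $A$. Their main results \cite[Theorems 2.8 and 2.9]{HHZ} state that $H^0$ gives an injection from certain $n$-(co)tilting $\Lambda$-modules to $n$-(co)silting $A$-modules, up to equivalence. This injection is bijective under a condition $(\ddag)$ on $A$, which hereditary and commutative noetherian rings satisfy. In the silting case it is also bijective under a condition $(\dag)$ on the presentations.

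Their proof passes through silting complexes in both directions. It relies on the bijection of Marks and Vit\'oria \cite[Theorem 2.10]{MV}, on Wei's resolutions by silting complexes \cite[Lemma 3.11]{Wei}, and on a criterion of Breaz, Hrbek and Modoi \cite[Theorem 3.11]{BHM}. Under $(\dag)$, it also shows that an Ext-orthogonal class is closed under direct sums and then computes the kernel of the associated cotorsion pair.

We prove the same statements in Theorems~\ref{main} and~\ref{mainco} without any of these steps. The point is that being $n$-silting over $A$ and being $n$-tilting over $\Lambda$ are conditions of the same shape:
\[
\Add(T)\subseteq\cD_\Sigma\subseteq\Gen(T),
\qquad
\Add(Z)\subseteq Z^{\perp}\subseteq\Gen(Z).
\]
Restricting the second chain to complexes concentrated in degree zero gives the first. In the other direction, only the inclusion $Z^\perp\subseteq\Gen(Z)$ is at issue. Under $(\dag)$ it can be checked on a single object, and under $(\ddag)$ it follows by iterating a mapping cone. Apart from textbook homological algebra, the only result we quote is the Eklof--Trlifaj theorem, which is used once, for $(\dag)$. In Section~\ref{sec:example} we add an example showing that the bijection does need some hypothesis.

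The lemmas have precedents, although we prove all of them. For Lemma~\ref{sandwich}, compare \cite{Baz}, \cite[Lemma 3.2]{CW} and \cite[Lemma 2.2]{HHZ}. Lemma~\ref{tilting} is a form of \cite[Theorem 3.11]{Baz}, proved by the pullback method of Auslander and Buchweitz \cite{AB}; see \cite{PS} for general abelian categories. The formula for Ext in Lemma~\ref{complexes} is \cite[Lemma 2.4]{MV}. The rest of that lemma and the contractible summand of Lemma~\ref{disks} appear in \cite[Lemmas 2.1 and 2.5]{HHZ}. Lemma~\ref{cones}, our substitute for \cite[Theorem 3.11]{BHM}, uses the familiar procedure of attaching cells. A related generation criterion for extended hearts is due to Wei and Zhou \cite[\S2]{WZ}. Our contribution is the shorter route through these facts.

\section{Preliminaries}

\subsection{Basic notation}
Fix a ring $A$ and an integer $n\geq1$. Let $\Lambda=AQ_{n+1}/I$ be the path algebra over $A$ of the linearly oriented quiver with $n+1$ vertices, modulo the paths of length two. We identify $\Lambda$-modules with complexes of left $A$-modules in $n+1$ prescribed consecutive degrees.

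Let $\cA$ be either $\Mod(A)$ or its opposite category, and let $\cC$ be the abelian category of complexes over $\cA$ in degrees $-n,\dots,0$. Thus $\cC$ is $\Mod(\Lambda)$ or its opposite. We view objects of $\cA$ as complexes in degree $0$. Write $\CP$ for the class of $X\in\cC$ with projective components, $\CE$ for the class of $X\in\cC$ with $H^i(X)=0$ for $-n<i<0$, and $\CPE=\CP\cap\CE$.

The letter $\cB$ stands for either of $\cA$ and $\cC$. In every case $\cB$ has exact coproducts, enough injectives, and a projective generator $G_\cB$. In a module category we take $G_\cB$ to be the regular module, and in the opposite category we take the character module of the right regular module.

For $T\in\cB$, let $\Add(T)$ consist of the summands of coproducts $T^{(J)}$, and let $\Gen(T)$ consist of their quotients. An object $M$ lies in $\Pres^{n-1}(T)$ if there is an exact sequence $T_{n-1}\to\dots\to T_0\to M\to0$ with all $T_i\in\Add(T)$. Thus
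\begin{equation}\label{eq:trivial}
\Add(T)\subseteq\Pres^{n-1}(T)\subseteq\Gen(T).
\end{equation}
The symbols $T^\perp$ and ${}^\perp\mathcal{X}$ denote orthogonal classes with respect to all $\Ext^i_\cB$ with $i>0$.

Let $S$ be a complex of projective objects of $\cB$ in degrees $-n,\dots,0$. For a complex $X$ over $\cB$, put
\[
h^i(S,X)=H^i\Hom^\bullet(S,X)=\Hom_{\mathbf{D}(\cB)}(S,X[i]).
\]
For an object $M\in\cB$ we have
\begin{equation}\label{eq:h}
h^0(S,M)=\Hom_\cB(H^0(S),M),\qquad h^i(S,M)=0\quad\text{for }i>n.
\end{equation}
Finally, set
\begin{align*}
\cD_S&=\{M\in\cB\mid h^i(S,M)=0\text{ for all }i>0\},\\
S^{\pZ}&=\{X\in\mathbf{D}(\cB)\mid h^i(S,X)=0\text{ for all }i\in\mathbb{Z}\}.
\end{align*}

\subsection{$n$-tilting and $n$-silting objects}
An object $Z\in\cC$ is \emph{$n$-tilting} if:
\begin{itemize}
\item[(T1)] its projective dimension is at most $n$;
\item[(T2)] $\Add(Z)\subseteq Z^\perp$;
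\item[(T3)] there is an exact sequence $0\to G_\cC\to Z_0\to\dots\to Z_r\to0$ with all $Z_i\in\Add(Z)$.
\end{itemize}
Two such objects $Z,Z'$ are \emph{equivalent} if $Z^\perp=Z'^\perp$.

An object $T\in\cA$ is \emph{$n$-silting with respect to} $\Sigma\in\CPE$ if $T=H^0(\Sigma)$ and $\cD_\Sigma=\Pres^{n-1}(T)$. Two such objects $T,T'$ are \emph{equivalent} if $\Pres^{n-1}(T)=\Pres^{n-1}(T')$; see also Remark~\ref{equivalence}.

\subsection{The dual notions}\label{dual}
For $\cA=\Mod(A)$, these are the usual $n$-tilting $\Lambda$-modules and $n$-silting $A$-modules, and $\CPE$ is the class $\Mod_{\mathcal{P},\mathcal{E}}(\Lambda)$ of projective $n$-presentations.

For $\cA=\Mod(A)^{\mathrm{op}}$, reverse all arrows and the signs of all degrees. Then $\CPE$ becomes the class $\Mod_{\mathcal{I},\mathcal{E}}(\Lambda)$ of injective $n$-copresentations, that is, complexes $\Omega$ of injective modules in degrees $0,\dots,n$ with $H^i(\Omega)=0$ for $0<i<n$. The group $h^i(\Omega,X)$ becomes $\Hom_{\mathbf{D}(A)}(X,\Omega[i])$, while $\Add$ and $\Pres$ become $\operatorname{Prod}$ and $\operatorname{Copres}$. The definitions above are then exactly those of $n$-cotilting $\Lambda$-modules and $n$-cosilting $A$-modules.

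\subsection{Special preenvelopes}
We need the following result only in Lemma~\ref{converse}(ii).

\begin{theorem}[Eklof--Trlifaj \cite{ET}; see also {\cite[Theorem 6.11]{GT}}]\label{ET}
For any modules $U$ and $M$ over a ring, there is an exact sequence $0\to M\to B\to C\to0$ with $B\in U^\perp$ and $C\in{}^\perp(U^\perp)$.
\end{theorem}

The theorem is usually stated for $\Ext^1$-orthogonal classes. To obtain the form above, apply that version to the direct sum of $U$ and its syzygies, and note that $U^\perp$ is closed under cosyzygies.

\section{$n$-silting modules and $n$-tilting modules}

We begin with the lemma that serves both $\cA$ and $\cC$.

\begin{lemma}\label{sandwich}
Let $S$ be a complex of projective objects of $\cB$ in degrees $-n,\dots,0$, and let $T=H^0(S)$.
\begin{itemize}
\item[(i)] If $T'\in\cB$ and $\Add(T')\subseteq\cD_S$, then $\Pres^{n-1}(T')\subseteq\cD_S$.
\item[(ii)] Suppose that $\Add(T)\subseteq\cD_S\subseteq\Gen(T)$. Then each $M\in\cD_S$ admits an exact sequence $0\to K\to T^{(J)}\to M\to0$ with $K\in\cD_S$, and $\cD_S=\Pres^{n-1}(T)$.
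\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0\to K\to T_{n-1}\to\dots\to T_0\to M\to0$ be exact with all $T_j\in\Add(T')$. Dimension shifting and \eqref{eq:h} give $h^i(S,M)\cong h^{i+n}(S,K)=0$ for $i>0$.

(ii) Take $J=\Hom(T,M)$. The evaluation map $T^{(J)}\to M$ is an epimorphism, and it induces a surjection under $h^0(S,-)=\Hom(T,-)$. By the long exact sequence, its kernel lies in $\cD_S$. Iteration gives $\cD_S\subseteq\Pres^{n-1}(T)$, and (i) gives the reverse inclusion.
\end{proof}

If $Z\in\cC$ satisfies (T1), the lemma applies to a projective resolution $S$ of $Z$ of length at most $n$. In that case $T=Z$ and $\cD_S=Z^\perp$.

\begin{lemma}\label{tilting}
Let $Z\in\cC$ satisfy \textup{(T1)} and \textup{(T2)}. Then $Z$ is $n$-tilting if and only if $Z^\perp\subseteq\Gen(Z)$. In this case $Z^\perp=\Pres^{n-1}(Z)$.
\end{lemma}

\begin{proof}
Write $G=G_\cC$. Let $\cL$ be the class of objects with a finite coresolution by objects of $\Add(Z)$, so that (T3) reads $G\in\cL$. Dimension shifting gives $\cL\subseteq{}^\perp(Z^\perp)$.

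If (T3) holds, then $Z_0/G\in\cL$. Hence every map from $G$ to an object $X\in Z^\perp$ extends to $Z_0$, and $X\in\Gen(Z)$.

Conversely, let $Z^\perp\subseteq\Gen(Z)$. Then Lemma~\ref{sandwich}(ii) applies, and gives the last assertion. We claim that every $M\in\cC$ embeds in some $Y\in Z^\perp$ with $Y/M\in\cL$. We use induction on the least $j\geq0$ such that $\Ext^i(Z,M)=0$ for all $i>j$. If $j=0$, take $Y=M$. Otherwise embed $M$ in an injective object $E$. The induction hypothesis for $E/M$, followed by Lemma~\ref{sandwich}(ii), gives exact sequences
\[
0\to M\to E\to Y'\to L'\to0,\qquad 0\to K\to Z^{(J)}\to Y'\to0
\]
with $Y',K\in Z^\perp$ and $L'\in\cL$. The pullback $Y=E\times_{Y'}Z^{(J)}$ fits into exact sequences
\[
0\to M\to Y\to Z^{(J)}\to L'\to0,\qquad 0\to K\to Y\to E\to0.
\]
Thus $Y/M\in\cL$ and $Y\in Z^\perp$, as claimed.

Now take $M=G$. Both $G$ and $Y/G$ lie in ${}^\perp(Z^\perp)$, hence so does $Y$. The sequence of Lemma~\ref{sandwich}(ii) ending in $Y$ therefore splits. So $Y\in\Add(Z)$, and $G\in\cL$.
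\end{proof}

Next we compare the orthogonal classes in $\cC$ and in $\cA$.

\begin{lemma}\label{complexes}
Let $\Sigma\in\CP$ and $X\in\cC$.
\begin{itemize}
\item[(i)] We have $\Ext^i_\cC(\Sigma,X)\cong h^i(\Sigma,X)$ for $i>0$. In particular, $\Sigma$ satisfies \textup{(T1)} and $\cD_\Sigma=\Sigma^\perp\cap\cA$.
\item[(ii)] Let $X\in\CE$. Then $X\in\Sigma^\perp$ if and only if $H^0(X)\in\cD_\Sigma$. Moreover, every map $H^0(\Sigma)\to H^0(X)$ is induced by a chain map $\Sigma\to X$.
\end{itemize}
\end{lemma}

\begin{proof}
If a complex $N$ has cohomology only in degree $-n$, then \eqref{eq:h} gives
\begin{equation}\label{eq:N}
h^i(\Sigma,N)\cong h^{i+n}(\Sigma,H^{-n}(N))=0\quad\text{for }i>0.
\end{equation}

(i) The part of $\Hom^\bullet(\Sigma,X)$ in non-negative degrees is an exact functor of $X$. Its cohomology groups $\Hom_\cC(\Sigma,X)$, $h^1(\Sigma,X)$, $h^2(\Sigma,X),\dots$ therefore form a $\delta$-functor on $\cC$. Let $N\in\cC$ be the mapping cone of $\mathrm{id}_X$ with its component in degree $-n-1$ deleted. Then $X$ embeds in $N$, and \eqref{eq:N} applies to $N$. So the $\delta$-functor is effaceable, and hence is $\Ext^*_\cC(\Sigma,-)$. For (T1), note that $\Hom^\bullet(\Sigma,X)$ is zero in degrees above $n$.

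(ii) Apply \eqref{eq:N} to the kernel of the epimorphism $X\to H^0(X)$. It shows that $h^i(\Sigma,X)\to h^i(\Sigma,H^0(X))$ is bijective for $i>0$ and surjective for $i=0$.
\end{proof}

Taking $X=\Sigma'^{(J)}$ in (ii), we obtain for all $\Sigma,\Sigma'\in\CPE$ that
\begin{equation}\label{eq:add}
\Add(\Sigma')\subseteq\Sigma^\perp\iff\Add(H^0(\Sigma'))\subseteq\cD_\Sigma.
\end{equation}

For $-n\leq j<0$, let $\Delta_j$ be the complex $G_\cA\xrightarrow{=}G_\cA$ in degrees $j$ and $j+1$. For $\Sigma\in\CP$, put
\[
\widehat\Sigma=\Sigma\oplus\Delta_{-n}\oplus\dots\oplus\Delta_{-1}\in\CP.
\]
This complex is homotopy equivalent to $\Sigma$. So it has the same cohomology as $\Sigma$ and, by Lemma~\ref{complexes}(i), we have $\widehat\Sigma^\perp=\Sigma^\perp$. By the same lemma, $\widehat\Sigma$ satisfies (T1), and it satisfies (T2) if $\Sigma$ does.

\begin{lemma}\label{disks}
Let $\Sigma\in\CP$ and $X\in\cC$. If some chain map $\Sigma^{(J)}\to X$ induces an epimorphism on $H^0$, then $X\in\Gen(\widehat\Sigma)$.
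\end{lemma}

\begin{proof}
Since $\Hom_\cC(\Delta_j,X)=\Hom_\cA(G_\cA,X^j)$, the images of all maps from the $\Delta_j$ to $X$ add up to the kernel of $X\to H^0(X)$. Together with the image of $\Sigma^{(J)}$, they add up to $X$.
\end{proof}

\begin{lemma}\label{cones}
If $\Sigma\in\CP$ satisfies \textup{(T2)} and $\Sigma^{\pZ}=0$ in $\mathbf{D}(\cA)$, then $\widehat\Sigma$ is $n$-tilting.
\end{lemma}

\begin{proof}
By Lemma~\ref{tilting}, it suffices to show that each $X_0\in\Sigma^\perp$ lies in $\Gen(\widehat\Sigma)$. For $k\geq0$, define $X_{k+1}$ to be the mapping cone of the evaluation map $\Sigma^{(J_k)}[k]\to X_k$, where $J_k$ is the set of chain maps $\Sigma[k]\to X_k$. Then
\[
h^i(\Sigma,X_k)=0\quad\text{for }i>-k.
\]
Indeed, this holds for $k=0$. Suppose it holds for $k$, let $i\geq-k$, and consider the exact sequence
\[
h^{i+k}(\Sigma,\Sigma^{(J_k)})\to h^i(\Sigma,X_k)\to h^i(\Sigma,X_{k+1})\to h^{i+k+1}(\Sigma,\Sigma^{(J_k)}).
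\]
The last term is zero by (T2). The first map is onto, by construction if $i=-k$ and because its target is zero if $i>-k$. Hence $h^i(\Sigma,X_{k+1})=0$.

The inclusion $X_k\to X_{k+1}$ is the identity in degrees $\geq-k$. So there is a complex $X_\infty$ which agrees with each $X_k$ in degrees $\geq-k$. Since $h^i(\Sigma,-)$ depends only on the degrees $\geq i-n-1$, we get $h^i(\Sigma,X_\infty)=h^i(\Sigma,X_k)=0$ by taking $k$ large. Thus $X_\infty\in\Sigma^{\pZ}$ is acyclic, and $H^0(X_1)=H^0(X_\infty)=0$. This says that $\Sigma^{(J_0)}\to X_0$ induces an epimorphism on $H^0$, so Lemma~\ref{disks} applies.
\end{proof}

We now recall the two hypotheses of \cite{HHZ}. The first concerns a complex $\Sigma\in\Mod_{\mathcal{P},\mathcal{E}}(\Lambda)$, and the second concerns the ring.
\begin{itemize}
\item[$(\dag)$] Each $\Lambda$-module $B\in{}^\perp(\Sigma^\perp)\cap\Sigma^\perp$ has $H^i(B)=0$ for $-n<i<0$.
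\item[$(\ddag)$] If a non-zero triangulated subcategory of $\mathbf{D}(A)$ is closed under products, or under coproducts, then some non-zero $A$-module belongs to it.
\end{itemize}

\begin{lemma}\label{converse}
Let $T\in\cA$ be $n$-silting with respect to $\Sigma$. Then $\widehat\Sigma$ is $n$-tilting in each of the following cases:
\begin{itemize}
\item[(i)] $A$ satisfies $(\ddag)$;
\item[(ii)] $\cA=\Mod(A)$ and $\Sigma$ satisfies $(\dag)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we have $\Add(T)\subseteq\cD_\Sigma\subseteq\Gen(T)$. In particular, $\Sigma$ satisfies (T2) by \eqref{eq:add}.

(i) The triangulated subcategory $\Sigma^{\pZ}$ is closed under products in $\mathbf{D}(\cA)$, which is $\mathbf{D}(A)$ or its opposite. An object $M\in\cA\cap\Sigma^{\pZ}$ lies in $\cD_\Sigma\subseteq\Gen(T)$ and has $\Hom(T,M)=h^0(\Sigma,M)=0$, so it is zero. Hence $\Sigma^{\pZ}=0$ by $(\ddag)$, and Lemma~\ref{cones} applies.

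(ii) By Theorem~\ref{ET}, there is an exact sequence $0\to\Lambda\to B\to C\to0$ with $B\in\Sigma^\perp$ and $C\in{}^\perp(\Sigma^\perp)$. Every map from $\Lambda$ to an object of $\Sigma^\perp$ extends to $B$, so $\Sigma^\perp\subseteq\Gen(B)$. As an extension of $C$ by $\Lambda$, the module $B$ also lies in ${}^\perp(\Sigma^\perp)$, so $B\in\CE$ by $(\dag)$. Lemma~\ref{complexes}(ii) now shows that $H^0(B)\in\cD_\Sigma\subseteq\Gen(T)$, and that an epimorphism $T^{(J)}\to H^0(B)$ lifts to a chain map $\Sigma^{(J)}\to B$. By Lemma~\ref{disks}, $B\in\Gen(\widehat\Sigma)$. Hence $\Sigma^\perp\subseteq\Gen(\widehat\Sigma)$, and Lemma~\ref{tilting} applies.
\end{proof}

The next two statements are \cite[Theorems 2.8 and 2.9]{HHZ}.

\begin{theorem}\label{main}
For every ring $A$, the functor $H^0$ induces an injection
\[
\left\{\begin{array}{c}
n\text{-tilting }\Lambda\text{-modules in }\Mod_{\mathcal{P},\mathcal{E}}(\Lambda)\\
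\text{modulo equivalence}
\end{array}\right\}
\hookrightarrow
\left\{\begin{array}{c}
n\text{-silting }A\text{-modules}\\
\text{modulo equivalence}
\end{array}\right\}.
\]
It is bijective if $A$ satisfies $(\ddag)$. It is also bijective if every $n$-silting module is $n$-silting with respect to some $\Sigma$ satisfying $(\dag)$.
\end{theorem}

\begin{theorem}\label{mainco}
For every ring $A$, the functor $H^0$ induces an injection
\[
\left\{\begin{array}{c}
n\text{-cotilting }\Lambda\text{-modules in }\Mod_{\mathcal{I},\mathcal{E}}(\Lambda)\\
\text{modulo equivalence}
\end{array}\right\}
\hookrightarrow
\left\{\begin{array}{c}
n\text{-cosilting }A\text{-modules}\\
\text{modulo equivalence}
\end{array}\right\}.
\]
It is bijective if $A$ satisfies $(\ddag)$.\footnote{The subscript is printed as $\mathcal{P},\mathcal{I}$ in \cite[Theorem 2.9]{HHZ}. We read it as $\mathcal{I},\mathcal{E}$, since the map there is defined on injective $n$-copresentations.}
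\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainco}]
By \S\ref{dual}, the two theorems correspond to the two choices of $\cA$, so we treat them together.

\emph{The map is well defined.} Let $Z\in\CPE$ be $n$-tilting and put $T=H^0(Z)$. By \eqref{eq:add} and Lemmas~\ref{complexes}(i) and~\ref{tilting},
\[
\Add(T)\subseteq\cD_Z=Z^\perp\cap\cA\subseteq\Gen(Z)\cap\cA\subseteq\Gen(T).
\]
The last inclusion holds because a chain map from $Z^{(J)}$ to an object of $\cA$ factors through $T^{(J)}$. By Lemma~\ref{sandwich}(ii), $T$ is $n$-silting with respect to $Z$. The class $\Pres^{n-1}(T)=Z^\perp\cap\cA$ depends only on $Z^\perp$.

\emph{Injectivity.} Let $Z,Z'\in\CPE$ be $n$-tilting with $\cD_Z=\cD_{Z'}$. Then $\Add(H^0(Z'))\subseteq\cD_Z$, so $\Add(Z')\subseteq Z^\perp$ by \eqref{eq:add}. Lemmas~\ref{tilting} and~\ref{sandwich}(i) give $Z'^\perp=\Pres^{n-1}(Z')\subseteq Z^\perp$. Equality follows by symmetry.

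\emph{Surjectivity.} Let $T$ be $n$-silting with respect to $\Sigma$, and assume $(\ddag)$ or, in the case of Theorem~\ref{main}, that $\Sigma$ satisfies $(\dag)$. Then $\widehat\Sigma\in\CPE$ is $n$-tilting by Lemma~\ref{converse}, and $H^0(\widehat\Sigma)=T$.
\end{proof}

\begin{remark}\label{equivalence}
On either side of the correspondence, one could equally define equivalence by $\Add(T)=\Add(T')$. Indeed, let $S,S'$ satisfy the hypothesis of Lemma~\ref{sandwich}(ii), with zeroth cohomology $T,T'$. If $\Add(T)=\Add(T')$, that lemma gives $\cD_S=\cD_{S'}$. Conversely, if $\cD_S=\cD_{S'}$, it gives an exact sequence $0\to K\to T^{(J)}\to T'\to0$ with $h^1(S',K)=0$. Applying $h^0(S',-)=\Hom(T',-)$ shows that this sequence splits. So $T'\in\Add(T)$, and by symmetry $T\in\Add(T')$.
\end{remark}

The formulation in terms of silting complexes follows as well. Let $\cA=\Mod(A)$. A complex $\Sigma\in\CP$ is \emph{silting} if $h^i(\Sigma,\Sigma^{(J)})=0$ for all $i>0$ and all sets $J$, and the thick subcategory $\thick(\Add(\Sigma))$ of $\mathbf{D}(A)$ contains all projective modules.

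\begin{corollary}\label{silting}
Let $\Sigma$ be a projective $n$-presentation of an $A$-module $T$. If $\Sigma$ is a silting complex, then $T$ is $n$-silting with respect to $\Sigma$. The converse holds if $A$ satisfies $(\ddag)$ or $\Sigma$ satisfies $(\dag)$. The dual statements hold for cosilting complexes, the converse under $(\ddag)$.
\end{corollary}

\begin{proof}
A silting complex $\Sigma$ satisfies (T2), and $\Sigma^{\pZ}=0$ because $G_\cA$ lies in $\thick(\Add(\Sigma))$. So $\widehat\Sigma$ is $n$-tilting by Lemma~\ref{cones}. The first step in the proof of the theorems gives $\Pres^{n-1}(T)=\cD_{\widehat\Sigma}=\cD_\Sigma$.

For the converse, by Lemma~\ref{converse} it suffices to see that every $n$-tilting $Z\in\CP$ is silting. The required vanishing is (T2). Taking coproducts of the sequence in (T3) shows that $G_\cC^{(J)}\in\thick(\Add(Z))$ for every $J$. A projective object of $\cA$, placed in degree $0$, is projective in $\cC$, and hence is a summand of some $G_\cC^{(J)}$.

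The dual statements are the case $\cA=\Mod(A)^{\mathrm{op}}$ of the same argument.
\end{proof}

\section{Failure of surjectivity in general}\label{sec:example}

The following example plays no role in the proofs above. It shows that the map of Theorem~\ref{main} need not be onto. In particular, Mao's question, as stated in the introduction of \cite{HHZ}, has a negative answer over general rings.

\begin{example}
Let $n=3$. Let $A$ be the algebra over a field whose modules are the complexes of vector spaces $M=(M_1\to M_2\to M_3\to M_4)$; it has global dimension $3$. Denote the simple modules by $S_i$ and their projective covers by $P_i$, so that $\Hom_A(P_i,M)=M_i$. Let $\Pi=(P_4\to P_3\to P_2\to P_1)$ be the minimal projective resolution of $S_1$, and put
\[
\Sigma=\Pi\oplus P_3\oplus P_2[3]\in\CPE,\qquad T=H^0(\Sigma)=S_1\oplus P_3.
\]
Up to signs, $\Hom^\bullet(\Pi,M)$ is the complex $M$ placed in degrees $0,\dots,3$. Hence $M\in\cD_\Sigma$ if and only if $M_2=0$ and $M_3\to M_4$ is bijective. So $\cD_\Sigma=\Add(T)$, and $T$ is $3$-silting with respect to $\Sigma$ by Lemma~\ref{sandwich}(ii).

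Let $X=(P_3\to P_2\to P_1)$ be the kernel of the projection $\pi\colon\Pi\to P_4[3]$. Its non-zero cohomology modules are $S_1$ and $S_4$, so $h^*(P_2,X)=h^*(P_3,X)=0$. The graded spaces $h^*(\Pi,\Pi)\cong h^*(\Pi,S_1)$ and $h^*(\Pi,P_4[3])$ are one-dimensional, spanned by $\mathrm{id}_\Pi$ and $\pi$ respectively. Thus $\pi$ induces an isomorphism between them, and $h^*(\Pi,X)=0$. It follows that $0\neq X\in\Sigma^{\pZ}$, so $\Sigma$ is not silting.

Suppose now that $Z\in\CPE$ is $3$-tilting and that $H^0(Z)$ is equivalent to $T$. Then $H^0(Z)\in\cD_Z=\Add(T)$. The image of $Z^{-3}\to Z^{-2}$ is a third syzygy, hence projective. So $Z$ is the direct sum of a projective resolution of $H^0(Z)$ and a complex $Q[3]$ with $Q$ projective. From $h^3(Z,T)=0$ we get $\Hom_A(Q,T)=0$. Since $T_i\neq0$ for $i\neq2$, this forces $Q\in\Add(P_2)$. Therefore $Z\in\Add(\Sigma)$ in $\mathbf{D}(A)$, and $X\in Z^{\pZ}$. But $Z$ is silting by the proof of Corollary~\ref{silting}, a contradiction.
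\end{example}

\end{document}
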